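\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\title{Periodic points and exceptional functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

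\begin{abstract}
We study the rational functions over a number field for which a positive
proportion of the projective line is periodic modulo infinitely many primes.
Every indecomposable factor of such a function is a quotient of an isogeny,
unless its degree is below an absolute constant.
When no factor of small degree occurs, we classify these functions completely.
They are the power, Chebyshev and Latt\`es maps, and the functions with an
iterate which is a quotient of an exceptional function in the sense of
Schur's problem.
This answers a question of Juul, Kurlberg, Madhu and Tucker up to factors
of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}
A basic theme of arithmetic dynamics is the relation between a rational
function $f$ over a number field $K$ and the finite dynamical systems obtained
by reducing it.
For almost every prime $\fp$, the function $f$ induces a self-map of
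$\bP^1(\F_\fp)$.
A random self-map of a large finite set has very few periodic points.
So one expects the proportion of periodic points of $f$ to tend to $0$
as $N\fp\to\infty$, unless there is an algebraic reason to the contrary.
Two such reasons are classical.
The function may be \emph{dynamically affine}, that is, a power, Chebyshev or
Latt\`es map.
Or it may be \emph{exceptional}, that is, it may permute $\bP^1(\F_\fp)$ for
infinitely many $\fp$.
The determination of the exceptional functions is Schur's problem, solved by
Fried \cite{F} for polynomials and by Guralnick, M\"uller and Saxl \cite{GMS}
for rational functions.
Juul, Kurlberg, Madhu and Tucker \cite[Question 1.1]{JKMT} asked for a
classification of all $f$ for which the proportion does not tend to $0$.
They suggested that such functions may all come from exceptional ones.

The purpose of this paper is to answer their question up to factors of
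bounded degree.
We say that $f$ has \emph{many periodic points} if the proportion does not
tend to $0$.
We show that there is an absolute constant $c$ with the following two
properties.
If $f$ has many periodic points, then every indecomposable factor of $f$
of degree greater than $c$ is a quotient of an isogeny of the multiplicative
group or of elliptic curves (Theorem \ref{thm;factors}).
If $f$ is a composition of indecomposable functions of degree greater
than $c$, then $f$ has many periodic points if and only if either it is
dynamically affine, or $f^r\circ\theta=\theta\circ F$ for some $r\geq 1$ and
non-constant $\theta,F\in K(x)$ with $F$ exceptional
(Theorem \ref{thm;classification}).
No assumption is made on the orbits of the branched points.
For instance, one factor of degree $n>c$ with monodromy group $\Sym_n$ forces
the proportion to tend to $0$, whatever the other factors are.

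We do not obtain a full classification when factors of degree at most $c$
are present, and we do not compute $c$.
Some restriction on the degrees is necessary, as the second statement
fails in degree two.
Our results depend on the classification of finite simple groups through a
theorem of Neftin and Zieve \cite{NZ1}, \cite{NZ2}.

Odoni \cite{O} introduced the use of fixed points of iterated Galois groups
in density problems.
Most of the later work concerns the geometric group, which gives a bound
for the \emph{lower} limit of the proportion: see \cite{J}, \cite{JKMT},
\cite{BJKL}.
Fari\~na-Asategui and Radi \cite{FR1}, \cite{R1} settled the case of
polynomials, Radi \cite{R2} treated the rational functions that are not
dynamical pullbacks, and Latt\`es maps are treated in \cite{FR2}, \cite{Li}.
The question above is about the \emph{upper} limit, and it involves every
Frobenius coset of the geometric group.
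In this direction the closest results that we know are
\cite[Theorem 1.3]{JKMT} and \cite{Ju}, where the geometric group is an
iterated wreath product, the results of \cite{KNR} on compositions of
polynomials, and the positivity criterion of \cite{FA}.

Our approach comes from the classification of KMS states by Izumi, Kajiwara
and Watatani \cite[Section 5]{IKW}.
They study measures satisfying an invariance condition for a Perron-Frobenius
type operator.
A point mass of such a measure spreads along a backward orbit.
At and below the critical inverse temperature, finiteness of the total mass
confines it to a finite completely invariant set, and the remaining solution
is the limit distribution of preimages.
We apply this argument on the dual of the Galois group.
Fourier coefficients play the role of point masses, and Bessel's inequality
that of the finiteness of the mass.
As a result, a set of Frobenius elements known only to have positive measure
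turns out to be open.
We then test this openness against the monodromy of each factor.

\section{Dynamical systems and Galois groups}
In this section we translate the problem into one about fixed points of
a coset acting on a tree.

\subsection{Cosets acting on trees}
\begin{defi}
A \emph{system of degree $d$}, where $2\leq d<\infty$, is a quadruple
$(\Pi,G,C,\iota)$ as follows.
The group $\Pi$ is profinite, $G$ is a closed normal subgroup, and $C$ is a
coset of $G$ generating a dense subgroup of $\Pi/G$.
The map $\iota$ is an injective continuous endomorphism of $\Pi$ with
$\iota(C)\subset C$ and $[G:\iota(G)]=d$.
\end{defi}

Note that $\iota$ induces the identity on $\Pi/G$.
We set
\[
G_n=\iota^n(G),\qquad H=\bigcap_n\iota^n(\Pi),\qquad H_0=G\cap H.
\]
The sets $L_n=\Pi/\iota^n(\Pi)=G/G_n$ are the levels of a rooted tree on
which $\Pi$ acts, and $\Pi/H$ is its set of ends.
We have $C\cap\iota^n(\Pi)=\iota^n(C)$.
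Hence $C\cap H$ is a coset of $H_0$, which $\iota$ maps onto itself.

Let $\mu$ be the $G$-invariant probability measure on $C$.
For $g\in C$, let $X_n(g)$ be the number of fixed points of $g$ in $L_n$, and put
\[
A_n=\{g\in C;\;X_n(g)>0\},\qquad A=\bigcap_nA_n .
\]
The closed set $A$ consists of the elements fixing an end, that is, of the
$G$-conjugates of the elements of $C\cap H$.

We often use the orbit counting lemma for cosets: if $g$ normalizes a
permutation group $M$ on a finite set, then the average number of fixed points
on $gM$ is the number of $M$-orbits preserved by $g$.
In particular,
\begin{equation}\label{eq;pairs}
\int_C X_n^2\,d\mu=\#\{\text{$G$-orbits on $L_n\times L_n$ preserved by $C$}\}.
\end{equation}

\subsection{The case of rational functions}
Let $K$ be a number field and let $f\in K(x)$ have degree $d\geq2$.
Let $\Omega$ be an algebraic closure of $K(t)$, and choose a
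$\Kb$-automorphism $\alpha$ of $\Omega$ with $\alpha(t)=f(t)$.
We set
\[
\Pi_K=\Gal(\Omega/K(t)),\qquad G=\Gal(\Omega/\Kb(t)),\qquad
\iota(g)=\alpha^{-1}g\alpha .
\]
Then $\iota^n(\Pi_K)$ is the stabilizer of $\alpha^{-n}(t)$, and so $L_n$ is
the set of roots of $f^n(x)=t$.
For $\sigma\in\Gal(\Kb/K)$, let $C_\sigma$ be the coset of $G$ lying over
$\sigma$.
Together with the closed subgroup it generates, it forms a system of
degree $d$.

The pair $(G,\iota|_G)$ is defined for every $f\in\Kb(x)$ of degree $d$.
We say that a system \emph{belongs to $f$} if its pair $(G,\iota|_G)$ arises
in this way.
In such a system, let $M_1\supset M_2$ be open subgroups of $G$ containing
$H_0$.
They contain some $G_n$.
Thus, by L\"uroth's theorem, $M_1$ acts on $M_1/M_2$ as the monodromy group
of a rational function.

A \emph{factor} of $f$ is a function $u$ with $f=w\circ u\circ v$.
Factors, indecomposability and monodromy groups are always taken over $\Kb$.
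The \emph{Galois genus} of $u$ is the genus of the Galois closure of
$u:\bP^1\to\bP^1$.
A factor of $f$ has Galois genus at most that of $f$.

The function $f$ is dynamically affine if it is a finite quotient of a map
$x\mapsto\varphi(x)+b$ on $\Gm$ or on an elliptic curve, where $\varphi$ is an
isogeny.
Such a function has Galois genus at most one; see \cite{M}.
We also recall that $f$ is exceptional if and only if, for some $\sigma$,
every element of $C_\sigma$ has a fixed point in $L_1$
\cite[Section 2]{GMS}.
This fixed point is then unique, by the orbit counting lemma.

\begin{lemma}\label{lemma;chebotarev}
If $f$ has many periodic points, then $\mu(A)>0$ for some coset $C_\sigma$.
\end{lemma}

\begin{proof}
Let $\delta_n(\sigma)$ be the measure of $A_n$ in $C_\sigma$.
This is a locally constant class function of $\sigma$.
Fix $n$.
By the Chebotarev theorem for function fields, the image of $\bP^1(\F_\fp)$
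under $f^n$ has proportion $\delta_n(\sigma_\fp)+O(N\fp^{-1/2})$, where
$\sigma_\fp$ is a Frobenius element at $\fp$
(see \cite[Proposition 6.4.8]{FJ} and \cite{Ju}).
This image contains all the periodic points.
Take infinitely many primes at which the proportion of periodic points is at
least $\varepsilon>0$, and let $\sigma$ be an accumulation point of their
Frobenius elements.
Then $\delta_n(\sigma)\geq\varepsilon$ for every $n$.
\end{proof}

\section{Invariant subgroups and Perron-Frobenius type operators}
In this section we show that, in a suitable coset, the set $A$ is either
null or open.
We begin with an arbitrary system $(\Pi,G,C,\iota)$.
A \emph{class function} on $C$ is a function invariant under conjugation by
$G$, or equivalently by $\Pi$.

\begin{defi}[Perron-Frobenius type operator]
For a bounded Borel class function $\psi$ on $C$, we set
\[
P(\psi)(g)=\sum\psi\big(\iota^{-1}(x^{-1}gx)\big),\qquad g\in C,
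\]
where the sum runs over the points $xG_1\in G/G_1$ fixed by $g$.
\end{defi}

The operator $P$ is positive and $P^n(1)=X_n$.
Since $\iota(C)$ has measure $1/d$, for class functions $\psi$ and $\eta$ we have
\begin{equation}\label{eq;duality}
\int_CP(\psi)\,\eta\,d\mu=\int_C\psi\,(\eta\circ\iota)\,d\mu .
\end{equation}
An end fixed by $g$ passes through a fixed point in $L_1$, and so
$P(1_A)\geq1_A$.
By (\ref{eq;duality}) with $\eta=1$, both sides have the same integral.
Therefore
\begin{equation}\label{eq;invariance}
P(1_A)=1_A\quad\text{almost everywhere.}
\end{equation}

All representations below are complex and have finite image.
The next lemma is standard.

\begin{lemma}\label{lemma;fourier}
Let $\chi$ be an irreducible character of $\Pi$.
\begin{itemize}
\item[(1)] If $\chi|_G$ is reducible, then $\chi$ vanishes on $C$.
Otherwise $\chi$ has norm one in $L^2(C,\mu)$.
\item[(2)] Two characters with irreducible restrictions to $G$ are orthogonal
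on $C$ if these restrictions differ.
Otherwise they agree on $C$ up to a root of unity.
\end{itemize}
Choosing one character for each irreducible restriction, we get an orthonormal
basis $\mathcal X$ of the class functions in $L^2(C,\mu)$.
\end{lemma}

\begin{proof}
We may pass to a finite quotient of $\Pi$.
Let $\lambda$ run over the characters of the cyclic group $\Pi/G$.
Then
\[
\int_C\chi\overline{\chi'}\,d\mu
=\sum_\lambda\overline{\lambda(C)}\langle\lambda\chi,\chi'\rangle,\qquad
\langle\chi|_G,\chi'|_G\rangle=\sum_\lambda\langle\lambda\chi,\chi'\rangle .
\]
The $\lambda$ with $\lambda\chi=\chi$ form a group, and evaluation at $C$ is
injective on it.
This gives (1) and (2).
The last statement holds because a class function on $C$ extends by zero to
one on $\Pi$.
\end{proof}

\begin{defi}
An open normal subgroup $N$ of $G$ is \emph{completely invariant} if
$\iota^{-1}(N)=N$.
\end{defi}

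These subgroups take the place of the finite completely invariant sets in
\cite{IKW}.
The following proposition is our version of the point mass argument there.

\begin{prop}\label{prop;pointmass}
Assume that $G$ has no proper completely invariant subgroup.
Then every locally constant class function $\psi$ on $C$ satisfies
\[
\int_A\psi\,d\mu=\mu(A)\,\nu(\psi),
\]
where $\nu(\psi)$ is the average of $\psi$ over the coset $C\cap H$.
\end{prop}

\begin{proof}
We may assume that $\psi$ is the character of a representation $\rho$ of $\Pi$.
By (\ref{eq;duality}) and (\ref{eq;invariance}), every bounded class function
$\eta$ satisfies
\begin{equation}\label{eq;spread}
\int_A\eta\,d\mu=\int_A\eta\circ\iota^n\,d\mu,\qquad n\geq0 .
\end{equation}
Take $n$ so large that the decreasing sequence of finite groups $\rho(G_n)$
has become constant.
Let $\omega$ be an irreducible constituent of $\rho\circ\iota^n$, with
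character $\chi$.
Then $\omega(G_k)=\omega(G)$ for all $k$.
We claim that
\[
\int_A\chi\,d\mu=\mu(A)\int_C\chi\,d\mu .
\]

If $\omega$ is trivial on $G$, then $\chi$ is constant on $C$ and the claim
is clear.
Otherwise $G$ has no invariant vector in $\omega$, and the right-hand side
is $0$.
Suppose that the left-hand side is not $0$.
Then $\omega|_G$ is irreducible by Lemma \ref{lemma;fourier}, and hence so is
$\omega\circ\iota^k|_G$ for every $k$.
By (\ref{eq;spread}), all the characters $\chi\circ\iota^k$ have the same
non-zero integral over $A$.
Bessel's inequality shows that they have only finitely many distinct
restrictions to $G$.
Thus $\omega\circ\iota^j|_G\cong\omega\circ\iota^{j+m}|_G$ for some $j\geq 0$
and $m\geq1$.
The kernel $M$ of this representation is a proper open normal subgroup of $G$
with $\iota^{-m}(M)=M$.
Then $\bigcap_{i=0}^{m-1}\iota^{-i}(M)$ is a proper completely invariant
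subgroup, which is a contradiction.

Summing the claim over the constituents, we get
$\int_A\psi\,d\mu=\mu(A)\int_C\psi\circ\iota^n\,d\mu$ for all large $n$.
The last integral is the average of $\psi$ over $\iota^n(C)$, which tends to
$\nu(\psi)$.
\end{proof}

\begin{thm}\label{thm;open}
Assume that $G$ has no proper completely invariant subgroup and that
$\mu(A)>0$.
Then $A$ is open in $C$, and the functions $X_n$ are uniformly bounded.
\end{thm}

\begin{proof}
For a character $\chi$, the number $\nu(\chi)$ is the trace of an element of
$C\cap H$ on the space of $H_0$-invariant vectors.
So it is a cyclotomic integer.
Proposition \ref{prop;pointmass} and Bessel's inequality give
\[
\sum_{\chi\in\mathcal X}|\nu(\chi)|^2\leq\mu(A)^{-1}.
\]
The group $\Gal(\overline{\Q}/\Q)$ acts with finite orbits on the restrictions
$\chi|_G$, and the numbers $|\nu(\chi)|^2$ along an orbit are conjugate to each
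other.
A non-zero algebraic integer has a conjugate of modulus at least one.
Hence $\nu(\chi)\neq0$ for only finitely many $\chi\in\mathcal X$.
It follows that $1_A$ agrees almost everywhere with a locally constant class
function, which must be $1_{A'}$ for an open and closed set $A'$.

Since $A$ is closed, we have $A'\subset A$.
Proposition \ref{prop;pointmass} shows $\nu(1_{C\setminus A'})=0$.
Thus $C\cap H\subset A'$, and so $A=A'$.

By compactness $A=A_m$ for some $m$, and (\ref{eq;invariance}) now holds
everywhere.
From $X_m\leq d^m1_A$ we get $X_n=P^{n-m}(X_m)\leq d^m$ for $n\geq m$.
\end{proof}

We return to a rational function $f\in K(x)$.
An open normal subgroup $N$ of $G$ corresponds to a Galois covering
$\theta:S\to\bP^1$ over $\Kb$.
It is completely invariant if and only if the pull-back of $\theta$ by $f$ is
connected and isomorphic to $\theta$.
Functions admitting such a covering are the generalized Latt\`es maps of
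Pakovich \cite{P}, to whom the next lemma is essentially due.

\begin{lemma}\label{lemma;smallest}
Assume that $f$ is not dynamically affine.
Then $G$ has a smallest completely invariant subgroup $N$.
It is normal in $\Pi_K$, and the corresponding curve $S$ has genus zero.
\end{lemma}

\begin{proof}
Let $N$ be any completely invariant subgroup, and put $\Gamma=G/N$.
The pull-back diagram gives a map $F:S\to S$ of degree $d$ and an automorphism
$\phi$ of $\Gamma$ with
\[
\theta\circ F=f\circ\theta,\qquad
F\circ\gamma=\phi(\gamma)\circ F\quad(\gamma\in\Gamma).
\]
By the Riemann-Hurwitz formula, $S$ has genus at most one.
In genus one $f$ would be a Latt\`es map, so $S=\bP^1$.

The group $\Gamma$ preserves the set of branched points of $F$ and the set of
its branch values.
If there are at least three branched points, then $|\Gamma|\leq(2d-2)^3$.
Otherwise both sets have two elements.
They are different, for otherwise $F$ would be conjugate to $x^{\pm d}$ and $f$
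would be dynamically affine.
A finite group of M\"obius transformations preserving two different
two-point sets has order at most $4$.
So $|\Gamma|$ is bounded in all cases.

Finite intersections of completely invariant subgroups are completely
invariant, and hence there is a smallest one.
It is normal in $\Pi_K$, because $\iota(x)\in xG$ implies
$\iota^{-1}(xNx^{-1})=xNx^{-1}$ for $x\in\Pi_K$.
\end{proof}

\begin{cor}\label{cor;reduction}
Assume that $f$ has many periodic points and is not dynamically affine.
Let $N$ be as above.
Then there are $r\geq1$ and a coset $C'$ of $N$ in $\Pi_K$ with the following
properties.
\begin{itemize}
\item[(1)] The map $\iota^r$ induces the identity on $\Pi_K/N$.
\item[(2)] The system $(\overline{\langle C'\rangle},N,C',\iota^r)$ belongs to
a rational function of degree $d^r$ and has no proper completely invariant
subgroup.
Its levels are the sets $L_{rn}$, and its set $A$ is open and non-empty.
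\end{itemize}
In particular, $A$ has an interior point in some coset $C_\sigma$.
\end{cor}

\begin{proof}
The map $\iota$ induces an injection of $\Pi_K/N$ preserving each coset of the
finite group $G/N$.
So (1) holds with $r=[G:N]!$, and $G=N\iota^{rn}(G)$ for all $n$.
Thus every coset $C'$ of $N$ gives a system with levels $L_{rn}$.
It belongs to the lift of $f^r$ to $S=\bP^1$ defined by $\alpha^r$.

Let $M\subset N$ be completely invariant for this system.
The normal core of $M$ in $G$ is
$M'=\bigcap_{y\in G}\iota^r(y)M\iota^r(y)^{-1}$, and so $\iota^{-r}(M')=M'$.
Then $\bigcap_{i=0}^{r-1}\iota^{-i}(M')$ is completely invariant in $G$ and is
contained in $M$.
Hence $M=N$.

By Lemma \ref{lemma;chebotarev}, the set $A$ has positive measure in some
$C_\sigma$, and hence in one of the finitely many cosets $C'$ of $N$ contained
in it.
Now apply Theorem \ref{thm;open}.
\end{proof}

\section{Alternating groups and derangements}
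In this section we show that an interior point of $A$ excludes large
alternating groups from the monodromy.
We use the following consequence of the classification of Neftin and Zieve.
Their work completes a program begun by Guralnick and Thompson \cite{GT}
and continued in \cite{FM}, among other papers.

\begin{thm}[Neftin-Zieve \cite{NZ1}, \cite{NZ2}]\label{thm;NZ}
There is a constant $n_0$ such that every indecomposable $u\in\C(x)$ of degree
$n>n_0$ satisfies one of the following.
\begin{itemize}
\item[(1)] The Galois genus of $u$ is at most one.
\item[(2)] The socle of the monodromy group of $u$ is $\Alt_k$ with
$n\in\{k,k(k-1)/2\}$, or is $\Alt_k^2$ with $n=k^2$.
\end{itemize}
\end{thm}

We fix such an $n_0\geq85$.
The next lemma is a well-known observation of Guralnick.

\begin{lemma}\label{lemma;85}
Let $u$ be a rational function of degree $n$ and of Galois genus at least two.
Then some non-trivial element of its monodromy group fixes more than $n/85$
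points.
\end{lemma}

\begin{proof}
The orders $o_i$ of the branch cycles satisfy $\sum_i(1-1/o_i)\geq85/42$.
If the statement fails, the $i$-th branch cycle has at most
$n/o_i+(1-1/o_i)n/85$ orbits.
The Riemann-Hurwitz formula then gives
$2n-2\geq\frac{84}{85}\,n\sum_i(1-1/o_i)\geq2n$.
\end{proof}

\begin{lemma}\label{lemma;classes}
Let $k\geq8$, and let $L$ be a subgroup of $\Sym_k$ not containing $\Alt_k$.
Then $L$ is disjoint from some even conjugacy class of $\Sym_k$, and from some
odd one.
\end{lemma}

\begin{proof}
Suppose that $L$ meets every class of one parity.
Either the cycle type $(k)$, or both of the types $(k-1,1)$ and $(k-2,2)$, have
this parity.
So $L$ is transitive.
For odd $q\leq k-2$, one of the types $(q,1^{k-q})$ and $(q,2,1^{k-q-2})$ has
this parity.
Taking a square, we see that $L$ contains a $q$-cycle.
A prime $q$ with $k/2<q\leq k-2$ shows that $L$ is primitive.
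Then $q=3$ and Jordan's theorem give $L\supset\Alt_k$.
\end{proof}

\begin{prop}\label{prop;alternating}
Let $(\Pi,G,C,\iota)$ be a system belonging to $f$, and assume that $A$ has an
interior point in $C$.
Then every indecomposable factor $u$ of $f$ with $\deg u>n_0^2$ has Galois
genus at most one.
\end{prop}

\begin{proof}
Suppose not.
By Theorem \ref{thm;NZ}, the socle of the monodromy group of $u$ is a power of
$\Alt_k$ with $k>n_0$.
Choose $g\in C$ and an open subgroup $N_0$ of $G$, normal in $\Pi$, with
$gN_0\subset A$.
We shall find an element of $gN_0$ that fixes no end.

\emph{Step 1: a chief factor.}
Take $j$ with $G_j\subset N_0H_0$.
There are subgroups $G_j\supset M_1\supset M_2\supset G_{j+1}$ such that $M_1$
acts on $M_1/M_2$ as the monodromy group of $u$.
Choose a finite chain $N_0\supset N_1\supset\cdots$ of open subgroups of $G$,
normal in $\Pi$ and ending inside $G_{j+1}$, such that each $N_i/N_{i+1}$ is a
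minimal normal subgroup of $\Pi/N_{i+1}$.
The group $N_0\cap M_1$ is transitive on $M_1/M_2$, while the last member of
the chain acts trivially.
So there are consecutive members $N\supset N'$ such that $N\cap M_1$ acts
non-trivially and $N'\cap M_1$ acts trivially.

The image of $N\cap M_1$ is a non-trivial normal subgroup of the monodromy
group, and so it contains a copy of $\Alt_k$.
Hence
\[
\overline N=N/N'=S_1\times\cdots\times S_m,
\]
where the $S_s$ are copies of a simple group $S$ having $\Alt_k$ as a section.
Moreover $N\not\subset N'H_0$, for otherwise
$N\cap M_1\subset(N'\cap M_1)H_0\subset M_2$.
Let
\[
B=(N\cap N'H_0)/N'
\]
be the stabilizer in $\overline N$ of the base point of $G/N'H_0=\Pi/N'H$.
Let $B_s$ be its projection to $S_s$.

\emph{Step 2: the group $S$ is alternating, and some $B_s$ is a proper subgroup
of $S_s$.}
Choose a maximal subgroup $M$ of $NH_0$ containing $N'H_0$.
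The action of $NH_0$ on $NH_0/M$ is the monodromy action of an indecomposable
rational function.
The group $\overline N$ acts transitively, through a product of some of the
$S_s$, and its image is normal.
So the degree is at least $k$.
The Galois genus is at least two, since a finite group acting faithfully on a
curve of genus at most one is solvable or $\Alt_5$.

By Theorem \ref{thm;NZ}, we get $S=\Alt_{k'}$ with $k'\geq k$.
The image of $\overline N$ is $S$ or $S^2$, and the degree is at most
$k'^2<|S|$.
A proper subgroup of $S^2$ projecting onto both factors has index $|S|$.
Hence $B_s\neq S_s$ for some $s$.

\emph{Step 3: no $B_s$ is trivial.}
Suppose that $T=\{s;\;B_s=1\}$ is not empty.
This set is $H_0$-invariant.
Let $N''\subset N$ be the preimage of $\prod_{s\notin T}S_s$.
Then $N\cap N''H_0=N''$.
So $NH_0$ acts on $NH_0/N''H_0$ with the regular normal subgroup
$N/N''\cong S^T$.
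If an element acts non-trivially and has a fixed point, its fixed points form
an orbit of its centralizer in $S^T$.
This centralizer is a proper subgroup, so it has index at least $k'>85$.
The action is again the monodromy action of a rational function of Galois
genus at least two.
This contradicts Lemma \ref{lemma;85}.

\emph{Step 4: a derangement.}
Fix $s$ with $1\neq B_s\neq S_s$.
Identify all the factors with $\Alt_{k'}$, so that $\Pi$ acts on $\overline N$
through $\Sym_{k'}\wr\Sym_m$.
The normalizer $L$ of $B_s$ in $\Sym_{k'}$ does not contain $\Alt_{k'}$.

Let $x\in N$.
Suppose that a factor lies in a cycle of length $e$ of the permutation of
$S_1,\dots,S_m$ induced by $g$.
Then $(gx)^e$ acts on this factor as an element of $\Sym_{k'}$, whose conjugacy
class depends only on the cycle.
We call it the cycle product.
By changing one coordinate of $x$ in a cycle, we can move its cycle product
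through a whole coset of $\Alt_{k'}$, without affecting the other cycles.
By Lemma \ref{lemma;classes}, we can therefore choose $x$ so that no cycle
product is conjugate to an element of $L$.

Since $gx\in A$, it fixes a point of $\Pi/N'H$.
So it normalizes the stabilizer of this point in $\overline N$, which is a
$\Pi$-conjugate of $B$.
One projection of this stabilizer is conjugate to $B_s$ in $\Sym_{k'}$, and the
corresponding cycle product normalizes that projection.
This contradicts the choice of $x$.
\end{proof}

\section{Branched points and compositions of Euclidean functions}
In this section we study compositions of quotients of isogenies.
We show that, if the degrees have only large prime factors, two such quotients
either fit together or are independent of each other.

\begin{defi}
A \emph{Euclidean structure} is a Galois covering $p:\Eb\to\bP^1$ with group
$\Lambda$ of one of the following two kinds.
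\begin{itemize}
\item[(1)] $E=\Eb$ is an elliptic curve, and $\Lambda$ is a group of
automorphisms of order $2$, $3$, $4$ or $6$.
\item[(2)] $E=\Gm$ and $\Eb=\bP^1$, and $\Lambda$ is trivial or is generated by
the inversion.
\end{itemize}
Its \emph{weight} $e(a)$ is the ramification index of $p$ over $a$ if
$a\in p(E)$, and is $\infty$ otherwise.
A rational function $U$ is \emph{Euclidean}, with \emph{source} $p$ and
\emph{target} $p'$, if $U\circ p=p'\circ\varphi$ for an isogeny
$\varphi:E\to E'$ that is equivariant under an isomorphism
$\Lambda\cong\Lambda'$.
\end{defi}

A weight is greater than one at no more than four points, and
\begin{equation}\label{eq;weight}
\sum_a\Big(1-\frac1{e(a)}\Big)=2 .
\end{equation}
It determines the covering $p$ up to isomorphism.
So if the source of $U$ and the target of $U'$ have the same weight, then
$U\circ U'$ is Euclidean, as we see by moving the origins.

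Let $U$ be Euclidean of degree prime to $6$ and greater than one, and put
$V=\ker\varphi$.
For $1\neq\lambda\in\Lambda$ the isogeny $1-\lambda$ has degree at most $4$, so
it is invertible on $V$.
The Galois closure of $U$ is $\Eb$, and the monodromy group is
$V\rtimes\Lambda$ acting on $V$.
Let $e'$ be the weight of the target.
If $e'(a)$ is finite, an inertia group over $a$ has order $e'(a)$ and meets $V$
trivially.
If $e'(a)=\infty$, it equals $V$.
The components of the curve $U(x)=U(y)$ other than the diagonal are the images
of the maps
\begin{equation}\label{eq;components}
\Eb\ni z\mapsto(p(z),p(z+v)),\qquad 0\neq v\in V,
\end{equation}
where $E$ is written additively.

\begin{lemma}\label{lemma;euclidean}
An indecomposable function $u$ of degree greater than $60$ and of Galois genus
at most one is Euclidean.
Its degree is a prime or the square of a prime.
\end{lemma}

\begin{proof}
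In genus zero the monodromy group is cyclic or dihedral.
So $u$ is a power or a Chebyshev polynomial of prime degree, up to M\"obius
transformations on both sides.
In genus one the translations form a non-trivial abelian normal subgroup $V$,
with cyclic quotient of order $2$, $3$, $4$ or $6$.
By primitivity $V$ is regular and elementary abelian, and its rank is at most
two.
A point stabilizer $\Lambda$ is a cyclic complement, so it fixes a point of the
curve.
We take this point as the origin, and the quotient by $V$ as $\varphi$.
\end{proof}

By a representation on a curve we mean one of the absolute Galois group of its
function field over $\Kb$.
For a covering $u$, we write $u_*$ for induction and $u^*$ for restriction.
Thus $u_*1$ is the permutation representation on the sheets of $u$.
For a representation $W$ and a point $a$ with inertia generator $\tau_a$, we set
\[
s_a(W)=1-\frac{\dim W^{\tau_a}}{\dim W}.
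\]

\begin{prop}\label{prop;chain}
Let $U_1,\dots,U_n$ be Euclidean functions whose degrees are greater than one
and have no prime factor below $540$.
Assume that, for each $i<n$, the source of $U_i$ and the target of $U_{i+1}$
have different weights.
Put $w=U_2\circ\cdots\circ U_n$.
\begin{itemize}
\item[(1)] If $W'$ is a non-trivial irreducible constituent of $w_*1$, then
$U_{1*}W'$ is irreducible.
\item[(2)] If $Z$ is a component of $U_1(x)=U_1(y)$ other than the diagonal,
then $(w\times w)^{-1}(Z)$ is irreducible.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial.
Let $p:\Eb\to\bP^1$ be the source of $U_1$, with weight $e$, and let $G_E$ be
the absolute Galois group of $\Eb$.
Let $e'$ be the weight of the target of $U_2$, and let $V'\rtimes\Lambda'$ be
the monodromy group of $U_2$.
We set
\[
D=\{z\in E;\;e'(p(z))\text{ does not divide }e(p(z))\},
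\]
with the convention that $\infty$ divides no integer.
This set has at most $24$ elements.
It is not empty.
Indeed, otherwise $e'\leq e$ everywhere, and (\ref{eq;weight}) gives $e'=e$.

By the induction hypothesis, a non-trivial irreducible constituent $W'$ of
$w_*1$ is of one of the following two forms.
\begin{itemize}
\item[(a)] It is a constituent of $U_{2*}1$.
\item[(b)] It is $U_{2*}W''$, where $W''$ is a non-trivial irreducible
constituent of $(U_3\circ\cdots\circ U_n)_*1$.
\end{itemize}
In case (a) we have $\sum_as_a(W')\leq4$.
In case (b) we have $\sum_as_a(W')\leq4+\sum_as_a(W'')/\deg U_2$, since $U_2$
has at most four branch values.
The same applies to $W''$, and so on.
Hence all these sums are at most $5$.

Let $W$ be an irreducible constituent of $p^*W'$.
By Clifford's theorem, $\dim W\geq\dim W'/6$.
We claim that
\begin{equation}\label{eq;peak}
\{z\in E;\;s_z(W)>1/3\}=D .
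\end{equation}
Let $z\in E$ and $a=p(z)$.
The inertia generator at $z$ is $\tau=\tau_a^{e(a)}$.

Assume first that $z\notin D$.
Then $\tau$ fixes all the sheets of $U_2$.
In case (a) we get $s_z(W)=0$.
In case (b), $\tau$ acts on the summand of $U_{2*}W''$ given by a sheet through
$y\in U_2^{-1}(a)$ as a power of $\tau_y$.
At most six sheets pass through each $y$.
Therefore
\[
s_z(W)\leq6\,s_z(p^*W')\leq\frac{36}{\deg U_2}\sum_ys_y(W'')
\leq\frac{180}{\deg U_2}<\frac13 .
\]

Assume next that $z\in D$.
Then the image of $\tau$ in $V'\rtimes\Lambda'$ either generates $V'$ or lies
outside $V'$.
The image of $G_E$ is normal of index at most $6$, so it contains $V'$.
Hence every $v'\in V'$ is the image of an element $g$ which is a power of
$\tau$ or is of the form $\tau^{-1}h\tau h^{-1}$ with $h\in G_E$.
In either case $\operatorname{codim}W^g\leq2\operatorname{codim}W^\tau$.

In case (a), the restriction of $W'$ to $V'$ is a sum of at most six non-trivial
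characters.
Their kernels have index greater than $540$, so we can choose $v'$ outside all
of them.
Then $W^g=0$.
In case (b), take any $v'\neq0$.
Then $g$ permutes the summands of $U_{2*}W''$ in cycles of length greater than
$540$.
Thus $\dim W^g\leq\dim W'/540\leq\dim W/90$.
In both cases $s_z(W)\geq89/180$, and (\ref{eq;peak}) follows.

Now let $v$ be a non-zero element of the kernel of the isogeny defining $U_1$,
and put $p_v(z)=p(z+v)$.
Since $v$ has order greater than $24$, we have $D-v\neq D$.
By (\ref{eq;peak}), the representations $p^*w_*1$ and $p_v^*w_*1$ each contain
the trivial representation exactly once, and they have no other constituent in
common.
So $G_E$ is transitive on the product of the two sets of sheets.
In view of (\ref{eq;components}), this proves (2).
It also shows that the two pull-backs of $W'$ to a non-diagonal component have
no constituent in common.
Mackey's irreducibility criterion gives (1).
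\end{proof}

\begin{prop}\label{prop;exceptional}
Let $(\Pi,G,C,\iota)$ be a system belonging to $F$, with no proper completely
invariant subgroup and with $\mu(A)>0$.
Assume that $F$ is a composition of Euclidean functions and that $\deg F$ has no
prime factor below $540$.
Then $A=C$.
\end{prop}

\begin{proof}
Write $F=u_1\circ\cdots\circ u_m$ with Euclidean $u_i$ of degree greater than
one, and extend the sequence $(u_i)$ periodically.
Suppose that the source of $u_i$ and the target of $u_{i+1}$ have the same
weight for all $i$.
Then $F$ is Euclidean, and its source and target are isomorphic to the same
covering $p$.
If $\Lambda\neq1$, the pull-back of $p$ by $F$ is connected and isomorphic
to $p$.
If $\Lambda=1$, the same holds for the double covering branched at the two
points of weight $\infty$.
Both cases contradict our assumption.

We can therefore group consecutive $u_i$ into Euclidean functions
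$U_1,U_2,\dots$ such that Proposition \ref{prop;chain} applies to every finite
segment of this sequence.
Let $J_k\subset G$ be the subgroup corresponding to $U_1\circ\cdots\circ U_k$,
and put $J_0=G$.
Any $J_k$ and any $G_n$ are comparable under inclusion, and
$\bigcap_kJ_k=H_0$.

We first show that $\Pi$ acts on each $G/J_k$.
The irreducible constituents of $U_{i*}1$ have dimension at most $6$.
By Proposition \ref{prop;chain} (1), the complement of $\C[G/J_{i-1}]$ in
$\C[G/J_i]$ is a sum of irreducible $G$-modules with dimensions between
$[G:J_{i-1}]$ and $6[G:J_{i-1}]$.
Let $G_n\subset J_k$.
Since $[G:J_k]>6[G:J_{k-1}]$, the subspace $\C[G/J_k]$ of $\C[L_n]$ is the sum
of all the irreducible $G$-submodules of dimension at most $6[G:J_{k-1}]$.
So it is stable under $\Pi$, and $\Pi$ permutes the fibers of $L_n\to G/J_k$.

Call $k$ \emph{bad} if some element of $C$ fixes two distinct points of
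$G/J_{k+1}$ lying over the same point of $G/J_k$.
The $G$-orbit of such a pair is preserved by $C$.
By Proposition \ref{prop;chain} (2), its preimage in $L_n\times L_n$ is a single
$G$-orbit for all large $n$, and this orbit is again preserved by $C$.
Different bad indices give different orbits.
By (\ref{eq;pairs}) and Theorem \ref{thm;open}, there are only finitely many bad
indices.

Take $k$ greater than all of them.
Let $i\geq k$ and $y\in G/J_i$.
The elements of $C$ fixing $y$ have at most one fixed point in $G/J_{i+1}$ over
$y$.
On average they have one, and hence each of them has exactly one.
Let $y_0$ be the base point of $G/J_k$.
It follows that every element of $C$ fixing $y_0$ fixes an end over $y_0$.

Take $n$ with $G_n\subset J_k$.
The elements of $C$ fixing $y_0$ have at least one fixed point in $L_n$ over
$y_0$, and so, by averaging again, exactly one.
For $g\in C$, the element $\iota^n(g)$ fixes the base point of $L_n$.
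Its fixed end over $y_0$ must therefore pass through this point.
This means that $g\in A$.
\end{proof}

\section{Classification of rational functions with many periodic points}
In this section $K$ is a number field and $f\in K(x)$ has degree at least two.
We set $c=n_0^4$.

Suppose that $f$ has many periodic points.
If $f$ is dynamically affine, all its factors have Galois genus at most one.
If not, Corollary \ref{cor;reduction} provides an interior point of $A$, and
Proposition \ref{prop;alternating} applies.
Together with Lemma \ref{lemma;euclidean}, this proves our first main result.

\begin{thm}\label{thm;factors}
If $f$ has many periodic points, then every indecomposable factor of $f$ of
degree greater than $c$ is Euclidean.
In particular, the degree of such a factor is a prime or the square of a prime,
and its monodromy group is solvable.
\end{thm}

\begin{thm}\label{thm;classification}
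Assume that, over $\Kb$, the function $f$ is a composition of indecomposable
functions of degree greater than $c$.
Then $f$ has many periodic points if and only if one of the following holds.
\begin{itemize}
\item[(1)] $f$ is dynamically affine.
\item[(2)] There are $r\geq1$ and non-constant $\theta,F\in K(x)$ such that $F$
is exceptional and
\[
f^r\circ\theta=\theta\circ F .
\]
\end{itemize}
If $f$ is not dynamically affine, then $\theta$ in (2) can be chosen to be a
Galois covering over $\Kb$.
\end{thm}

\begin{proof}
Assume (2).
If $F$ permutes $\bP^1(\F_\fp)$, then all the points of
$\theta(\bP^1(\F_\fp))$ are periodic for $f$.
Their proportion is at least $1/\deg\theta$.

Assume (1).
Over a finite extension $K'$ of $K$, the function $f$ is a finite quotient of a
map $x\mapsto\varphi(x)+b$ of degree $d$ on a group $E$.
For a good prime $\fq$ of $K'$, write $E(\F_\fq)$ as the product of its
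$d$-primary part and its prime-to-$d$ part.
The map respects this product and is bijective on the second factor.
So the proportion of its periodic points is at least $1/\#E(\F_\fq)[d^\infty]$.
Fix one good prime $\fq_0\nmid d$, and take $j$ such that $d^j$ annihilates
$E(\F_{\fq_0})[d^\infty]$.
Infinitely many primes $\fq$ of degree one have the same Frobenius class as
$\fq_0$ in $K'(E[d^{j+1}])$.
For these primes $\#E(\F_\fq)[d^\infty]$ is constant.
Hence $f$ has many periodic points.

Conversely, assume that $f$ has many periodic points and is not dynamically
affine.
By Theorem \ref{thm;factors}, every prime factor of $\deg f$ is greater than
$n_0^2$, and in particular greater than $540$.
Let $N$, $r$ and $C'$ be as in Corollary \ref{cor;reduction}.
The system there belongs to a function of degree $(\deg f)^r$.
All the indecomposable factors of this function have degree greater than
$n_0^2$.
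So they are Euclidean by Proposition \ref{prop;alternating} and
Lemma \ref{lemma;euclidean}.
By Proposition \ref{prop;exceptional}, every element of $C'$ has a fixed point
in $L_r$.

It remains to find a model over $K$.
Let $M$ be the kernel of the action of $\Pi_K$ on $L_r$.
By Hilbert's irreducibility theorem, there is $a\in K$, unramified in the
covering $S\to\bP^1$ defined by $N$, with a decomposition group
$\Pi_a\subset\Pi_K$ that maps onto $\Pi_K/M$.
Put $\Pi'=N\Pi_a$.
Since $a$ is rational and unramified, we have
\[
\Pi'G=\Pi_K,\qquad\Pi'\cap G=N .
\]
Thus the fixed field of $\Pi'$ is the function field of a $K$-form of $S$.
This form has genus zero and has a rational point over $a$.
So the field is $K(s)$ for some $s$, and $t=\theta(s)$ with $\theta\in K(x)$.
Over $\Kb$, the map $\theta$ is the Galois covering defined by $N$.

By Corollary \ref{cor;reduction} (1) we have $\iota^r(\Pi')\subset\Pi'$.
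Hence $\alpha^r(s)=F(s)$ with $F\in K(x)$.
Applying $\alpha^r$ to $t=\theta(s)$, we get $f^r\circ\theta=\theta\circ F$.
For $F$, the arithmetic and geometric Galois groups are $\Pi'$ and $N$, and the
first level of the tree is $L_r$.
Choose $g\in\Pi_a\cap C'M$.
The coset $gN\subset\Pi'$ has the same image in $\Pi_K/M$ as $C'$.
So each of its elements has a fixed point in $L_r$, and $F$ is exceptional.
\end{proof}

\begin{rema}
Theorem \ref{thm;factors} is sharp for factors of large degree.
Indeed, composing a Euclidean function with the quotient of the dual isogeny
gives a dynamically affine map, and such a map has many periodic points.
\end{rema}

\begin{rema}
If $f$ is neither dynamically affine nor a generalized Latt\`es map, then $N=G$
in the proof above, and $\theta$ has degree one.
For such a function without factors of small degree,
Theorem \ref{thm;classification} says that $f$ has many periodic points only if
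it is itself exceptional.
\end{rema}

\begin{exam}
We show that $\theta$ cannot be omitted.
Let $\ell\geq7$ be a prime, and let $K$ contain the $\ell$-th roots of unity.
Define rational functions $R$ and $Q$ by
\[
R(y)=\frac{(1+y)^\ell-(1-y)^\ell}{(1+y)^\ell+(1-y)^\ell}=yQ(y^2).
\]
Let $f(x)=a^2xQ(x)^2$, where $a\in K^\times$ and $a^2\neq1$.
Then $f$ has degree $\ell$, and $f(y^2)=a^2R(y)^2$.
The only point of branch index $\ell$ is $1$, and $f(1)=a^2\neq1$.
So $f$ is not dynamically affine.
The function $R$ is conjugate over $K$ to $y^\ell$, and
$N\fp\equiv1\pmod\ell$ for almost all $\fp$.
Hence $f$ is not injective on the squares of $\F_\fp$ for large $N\fp$, and it
is not exceptional.

On the other hand, for a non-square $b\in K$, the functions $\theta(x)=bx^2$ and
$F(x)=axQ(bx^2)$ satisfy $f\circ\theta=\theta\circ F$.
Here $F/a$ is a R\'edei function of degree $\ell$.
For almost all $\fp$ at which $b$ is a non-square, it permutes $\bP^1(\F_\fp)$,
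because $\ell\nmid N\fp+1$.
\end{exam}

\begin{exam}
We show that Theorem \ref{thm;classification} fails in degree two.
Let $K=\Q$ and
\[
f(x)=\frac{x^2+4x+2}{2x}.
\]
The fibers of $f$ are the orbits of $x\mapsto2/x$.
Let $p\equiv\pm3\pmod8$, so that $2$ is a non-square modulo $p$.
A point $y\in\F_p$ is a value of $f$ if and only if $\Delta(y)=y^2-4y+2$ is a
square.
Since $\Delta(2/y)=2\Delta(y)/y^2$, each fiber contains exactly one value of
$f$.
So $f$ is injective on its image, and exactly half of the points of
$\bP^1(\F_p)$ are periodic.

The branched point $\sqrt2$ has the orbit $2+\sqrt2,\,4,\,17/4,\dots$, which is
$2$-adically unbounded.
Thus $f$ is not dynamically affine.
Suppose that condition (2) of the theorem holds, with $\deg\theta$ minimal.
If $\theta=\theta'\circ h$ and $F=F'\circ h$ over $\Q$, then
$(\theta',h\circ F')$ is another solution.
Hence $\Q(\theta,F)=\Q(x)$.
So the splitting field of $F(x)=s$ over $\Q(s)$ is contained in that of
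$f^r(y)=\theta(s)$, whose Galois group is a $2$-group.
An element of a $2$-group acting on $2^r$ points cannot have exactly one fixed
point.
Therefore $F$ is not exceptional, a contradiction.
\end{exam}

\end{document}
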